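\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{The optimal Higgs mass bound in the supersymmetric\\ $SU(3)_L\otimes U(1)_X$ gauge model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the optimal tree-level bound on the lightest CP-even Higgs mass in the supersymmetric $SU(3)_L\otimes U(1)_X$ model whose Higgs bosons are sleptons. For every superpotential coupling and every $\tan\beta$, the bound is approached at a global minimum of the potential. The proof uses a necessary and sufficient condition for a global minimum, which holds for any renormalizable potential of three triplets. The published limits of 140--145 GeV, which correspond to about 110 GeV at tree level, can be exceeded. We give a stable vacuum with 126 GeV at tree level (155 GeV with the same radiative term) whose couplings remain perturbative at one loop up to $10^{16}$ GeV.
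\end{abstract}

\section{Introduction}

The Standard Model (SM) accommodates a Higgs boson of 125 GeV but does not explain its mass. Supersymmetry (SUSY) ties the Higgs quartic coupling to gauge and Yukawa couplings. In the minimal model (MSSM) this gives $M_h\le M_Z$ at tree level, so that large radiative corrections are needed.

A larger gauge group can relax this bound. Duong and Ma \cite{DM} obtained $M_h\le4M_Z\sin\theta_W$ in an $SU(3)_L\otimes U(1)_X$ model with exotic charges. Diaz, Martinez, Mira and Rodriguez \cite{DMMR} built a model without exotic charges in which the Higgs bosons are sleptons. Stability of the reduced two-doublet potential restricted its superpotential coupling to $h_e^2\le0.28$, and the MSSM limit of 128 GeV rose to about 140 GeV. A later variant reached 143--145 GeV \cite{MPR}. Numerical studies of larger Higgs sectors give tree-level masses of about 100 GeV without exotic charges \cite{Pires}, and 115 GeV in a model that is perturbative only up to a few TeV \cite{Ferreira}. A 130 GeV scalar, accompanied by a 5 GeV pseudoscalar, was reported for one input set in \cite{Montero}.

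Here we solve the problem exactly, at tree level, for the model of \cite{DMMR}. The calculations in \cite{DM,DMMR} omit the soft trilinear term from the exchange of the heavy scalar. When this term is kept, stability places no limit on $h_e$. The optimal bound is then eq.~(\ref{bound}), and its maximum over $\tan\beta$ is eq.~(\ref{max}).

Two ingredients are known. One is the general inequality that bounds $M_h^2$ by a diagonal entry of the mass matrix \cite{general}. The other is the cancellation of singlet--doublet mixing by a trilinear term, familiar from singlet and $U(1)$ extensions of the MSSM \cite{KMN}. Neither shows that a \emph{stable} vacuum reaches the bound. Global minima of three-triplet potentials have been studied without the cubic term in \cite{GP}. With it, Kannike, Koivunen and Kubarski \cite{KKK} classified the extrema of a $Z_2$-restricted potential, and found in the parameter region they explored that the vacuum is global when the mixing is negligible. We derive an exact criterion for the general potential, which requires no list of competing extrema.

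Section 2 contains this criterion. Section 3 applies it to the SUSY model, proves the bound and its optimality, and examines perturbativity. We conclude in section 4.

\section{Non-SUSY version}

Each family consists of the quarks $Q(3,0)$, $u^c(1,-2/3)$, $d^c(1,1/3)$, $D^c(1,1/3)$ and the leptons $L(3^*,-1/3)$, $L_1(3^*,-1/3)$, $L_2(3^*,2/3)$ \cite{SPM}. The couplings $g$ of $SU(3)_L$ and $g_1$ of $U(1)_X$ obey $1/g'^2=1/g_1^2+1/(3g^2)$. The three scalar multiplets have the quantum numbers of the leptons. We use them as the columns of a matrix, interchanging the first two gauge components of \cite{DMMR}:
\begin{equation}
\Phi=(\tilde L_1,\tilde L_2,\tilde L)=
\begin{pmatrix}\tilde N_2^0&\tilde E^+&\tilde\nu\\
\tilde E^-&\tilde N_4^0&\tilde e^-\\
\tilde N_3^0&\tilde e^+&\tilde N_1^0\end{pmatrix},
\qquad X=\diag(-\tfrac13,\tfrac23,-\tfrac13).
\end{equation}
The four corners are neutral. A gauge transformation and a change of basis between $\tilde L_1$ and $\tilde L$ put this $2\times2$ block in singular value form. After removing phases, any neutral vacuum is therefore
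\begin{equation}
\Phi_0=\diag(v_1,v_2,v_3),\qquad v_1=v\cos\beta,\quad v_2=v\sin\beta,\quad v_3=u,
\end{equation}
with $v=174$ GeV. We assume throughout that $v_1,v_2>0$ and $u\ge v$.

With $K=\Phi^\dagger\Phi$, every renormalizable invariant potential has the form
\begin{equation}\label{V}
V=\tr(m^2K)+V_4(K)-2\,\mathrm{Re}(A\det\Phi),
\end{equation}
where $V_4$ is a real quadratic form on Hermitian matrices. Near $\Phi_0$, the matrix $K$ and the phase of $\det\Phi$ vary independently, and $|\det\Phi|=\sqrt{\det K}$. At a minimum, variation of the phase shows that $T\equiv Av_1v_2u$ is real and non-negative. Variation of $K$ around $K_0=\Phi_0^2$ gives
\begin{equation}\label{tad}
m^2+\nabla V_4(K_0)=TK_0^{-1}.
\end{equation}
Eliminating $m^2$ from (\ref{V}), we obtain the exact expression
\begin{equation}\label{shift}
V-V_0=V_4(\Delta)+T\left[\tr\Psi^\dagger\Psi-1-2\,\mathrm{Re}\det\Psi\right],
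\end{equation}
where $V_0=V(\Phi_0)$, $\Delta=K-K_0$ and $\Psi=\Phi\Phi_0^{-1}$.

For any Hermitian $\Delta$, let $d_1,d_2,d_3$ be the eigenvalues of $R=\Phi_0^{-1}\Delta\Phi_0^{-1}$, and put $\omega(\Delta)=\min(d_1d_2,d_1d_3,d_2d_3)$. The criterion is the following. \emph{A stationary point $\Phi_0$ with $T\ge0$ is a global minimum of $V$ if and only if}
\begin{equation}\label{crit}
V_4(\Delta)\ \ge\ T\,\omega(\Delta)\qquad\text{\emph{for all Hermitian }}\Delta .
\end{equation}

To prove sufficiency, let $r_i$ be the singular values of $\Psi$. Since $\Psi^\dagger\Psi=1+R$, we have $d_i=r_i^2-1$, and we label them so that $\omega=d_2d_3$. As $\mathrm{Re}\det\Psi\le r_1r_2r_3$, the bracket in (\ref{shift}) is at least
\begin{equation}\label{id}
r_1^2+r_2^2+r_3^2-1-2r_1r_2r_3=(r_1-r_2r_3)^2-d_2d_3\ \ge\ -\omega .
\end{equation}
Hence $V-V_0\ge V_4(\Delta)-T\omega(\Delta)$ at every point of field space.

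To prove necessity, suppose that some $\Delta$ violates (\ref{crit}), and again let $\omega=d_2d_3$. By continuity we may assume that no $d_i$ vanishes and that $t=(d_1-d_2-d_3)/(d_2d_3)\neq0$. Then
\begin{equation}
1+td_2=\frac{d_1d_3-d_2d_3}{d_3^2},\quad
1+td_3=\frac{d_1d_2-d_2d_3}{d_2^2},\quad
1+td_1=(1+td_2)(1+td_3).
\end{equation}
All three numbers are non-negative because $d_2d_3$ is the smallest product. Thus $\Psi=(1+tR)^{1/2}$ is a field configuration. It has $K-K_0=t\Delta$ and $r_1=r_2r_3$, so (\ref{shift}) and (\ref{id}) give
\[
V-V_0=t^2\,[V_4(\Delta)-T\omega(\Delta)]<0 .
\]
This proves the criterion, and also constructs a deeper point whenever it fails.

The test becomes finite if the off-diagonal entries of $\Delta$ never lower $V_4$. For the potential of \cite{KKK} this means $\lambda'_{\eta\rho},\lambda'_{\rho\chi}\ge0$ and $\lambda'_{\eta\chi}\ge|\lambda''_{\eta\chi}|$. By Hadamard's inequality $\det K\le K_{11}K_{22}K_{33}$, replacing $\Phi$ by $\diag(\sqrt{K_{ii}})$ cannot then raise (\ref{shift}), so only diagonal $\Delta$ need be tested. For each ordering of the four numbers $0,d_1,d_2,d_3$, the function $\omega$ is one fixed product, and (\ref{crit}) is a quadratic inequality in the three non-negative gaps. Opposite orderings are equivalent. The criterion therefore reduces to the copositivity of twelve $3\times3$ matrices, for which closed-form conditions are known \cite{copos}.

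\section{SUSY version}

The columns of $\Phi$ are now the scalar components of the lepton superfields of one family, and the superpotential contains $h_e\det\Phi$ with $h_e>0$. The parameters $m^2$ and $A$ are soft terms ($A$ is $h'$ in \cite{DMMR}, up to a sign). We set all other scalars to zero for the moment and restore them below.

The $D$-terms give $\frac{g^2}{4}\tr\hat K^2+\frac{g_1^2}{2}(\tr XK)^2$, where the hat denotes the traceless part. The $F$-terms give $h_e^2e_2(K)$, where $e_2(K)=\frac12[(\tr K)^2-\tr K^2]$ is the sum of the principal $2\times2$ minors. Thus $V_4=U_{h_e^2}$, with
\begin{equation}\label{U}
U_k(\Delta)=\frac12\Big(\frac{g^2}{2}-k\Big)\tr\hat\Delta^2+\frac k3(\tr\Delta)^2+\frac{g_1^2}{2}(\tr X\Delta)^2 .
\end{equation}
The $D$-terms vanish only for $K\propto1$, where the $F$-terms do not. So $V_4(K)>0$ for $\Phi\ne0$, and the potential is bounded from below for every $h_e$. Any choice of $v_1,v_2,u$ and $T$ is realized by a diagonal $m^2$ through (\ref{tad}).

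We first find a range of $T$ in which the vacuum is global. A principal $2\times2$ minor of $\Delta$ equals $v_i^2v_j^2$ times a diagonal entry of the adjugate of $R$. The smallest eigenvalue of that adjugate is $\omega(\Delta)$, and so $e_2(\Delta)\ge e_2(K_0)\,\omega(\Delta)$. Defining $b=T/e_2(K_0)\ge0$, we get
\[
V_4(\Delta)-T\omega(\Delta)\ \ge\ V_4(\Delta)-b\,e_2(\Delta)=U_{h_e^2-b}(\Delta).
\]
By (\ref{U}) and (\ref{crit}), \emph{the vacuum is a global minimum whenever}
\begin{equation}\label{window}
0\le h_e^2-b\le g^2/2 .
\end{equation}
A large $h_e$ is thus compatible with stability if the trilinear term grows with it.

We turn to the spectrum. Write $s_W=\sin\theta_W$, $M_Z^2=(g^2+g'^2)v^2/2$, and
\begin{equation}
\lambda=\frac{g^2}{6}+\frac{2g_1^2}{9}=\frac{g^2}{2(3-4s_W^2)},\qquad
\lambda_u=\frac{g^2}{6}+\frac{g_1^2}{18}=(1-s_W^2)\lambda .
\end{equation}
In terms of $\delta_i=\Delta_{ii}$, the quartic form reads
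\begin{align}
V_4(\Delta)={}&\lambda_u(\delta_1^2+\delta_3^2)+\lambda\delta_2^2+(h_e^2-\lambda)\,\delta_2(\delta_1+\delta_3)\nonumber\\
&+(h_e^2-\lambda+2s_W^2\lambda)\,\delta_1\delta_3+\Big(\frac{g^2}{2}-h_e^2\Big)\sum_{i<j}|\Delta_{ij}|^2 .
\end{align}
Expanding (\ref{shift}) to second order gives eight Goldstone bosons, one pseudoscalar $P$, and three complex fields proportional to $v_i\Phi_{ij}+v_j\Phi_{ji}^*$. The masses of the physical states are
\begin{equation}\label{others}
m_P^2=T\sum_iv_i^{-2},\qquad
m_{ij}^2=(v_i^2+v_j^2)\Big(\frac{g^2}{2}-h_e^2+\frac{T}{v_i^2v_j^2}\Big).
\end{equation}
The remaining fields are CP-even, $\Phi_{ii}=v_i+\sigma_i/\sqrt2$. Their mass matrix is given by
\[
\sigma^T\mathcal M\sigma=4V_4\big(\diag(v_i\sigma_i)\big)+T\Big[\sum_i\frac{\sigma_i^2}{v_i^2}-2\sum_{i<j}\frac{\sigma_i\sigma_j}{v_iv_j}\Big].
\]
We introduce
\begin{equation}
a=\frac{T}{u^2v^2}=\frac{A\sin2\beta}{2u}\ge0,\qquad
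h_0^2=\lambda(1-2s_W^2\cos^2\beta),
\end{equation}
and note that $0<h_0^2\le\lambda<g^2/2$. In the basis $(\cos\beta,\sin\beta,0)$, $(-\sin\beta,\cos\beta,0)$, $(0,0,1)$, the entries are
\begin{align}
\mathcal M_{11}&=\bar M^2, &
\mathcal M_{22}&=\frac{4au^2}{\sin^22\beta}+(\lambda_u+2\lambda-h_e^2)v^2\sin^22\beta,\nonumber\\
\mathcal M_{12}&=\tfrac14\,\partial_\beta\bar M^2, &
\mathcal M_{23}&=-2uv\,(\lambda s_W^2\sin2\beta+a\cot2\beta),\label{M}\\
\mathcal M_{13}&=2uv\,(h_e^2-h_0^2-a), &
\mathcal M_{33}&=4\lambda_uu^2+av^2 .\nonumber
\end{align}
With $x=\cos^2\beta$, the first entry has the two equivalent forms
\begin{align}
\bar M^2&=4v^2\left[\lambda+(h_e^2-3\lambda)\,x(1-x)-s_W^2\lambda x^2\right]\label{Mbar}\\
&=M_Z^2\cos^22\beta+h_e^2v^2\sin^22\beta+v^2h_0^4/\lambda_u .\nonumber
\end{align}
It is convenient to define
\begin{align}
B(k)&=\bar M^2-\frac{v^2}{\lambda_u}(h_0^2-k)^2\nonumber\\
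&=M_Z^2\cos^22\beta+h_e^2v^2\sin^22\beta+\frac{v^2}{\lambda_u}\,k\,(2h_0^2-k).\label{B}
\end{align}

Our main result can now be stated. \emph{At every local minimum, the lightest CP-even mass obeys}
\begin{equation}\label{bound}
M_h^2\ \le\ B\big(\min\{h_e^2,h_0^2\}\big).
\end{equation}
\emph{For every $h_e$ and $\beta$, the right-hand side is the supremum of $M_h^2$ over global minima.}

For $h_e^2\ge h_0^2$ the inequality is $M_h^2\le\mathcal M_{11}$, the general bound of \cite{general}. For $h_e^2<h_0^2$ it is stronger. In that case we evaluate $\mathcal M$ on the vector $(1,0,\zeta)$ with $\zeta=v(h_0^2-h_e^2)/(2\lambda_uu)$, and find
\[
B(h_e^2)-av\zeta\,(4u-v\zeta).
\]
Here $a\ge0$ and $0<v\zeta<4u$, so this is at most $B(h_e^2)$. The vector has norm larger than one and $\mathcal M$ is positive semidefinite, which proves (\ref{bound}).

To prove optimality, fix $k$ with $0<k<\min\{h_e^2,g^2/2\}$, choose $a=h_e^2-k$, and let $u$ be large. Since
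\[
b=\frac{a}{1+v^2\sin^22\beta/(4u^2)},
\]
we have $h_e^2-b\to k$. Then (\ref{window}) holds and the vacuum is global. All the masses in (\ref{others}) grow in proportion to $u$, because $T/(v_i^2v_j^2)\ge b$ and $T=au^2v^2$. The lower $2\times2$ block of $\mathcal M$ is $u^2\diag(4a/\sin^22\beta,\,4\lambda_u)+O(uv)$. Eliminating this block leaves
\begin{equation}\label{light}
M_h^2=\mathcal M_{11}-\frac{\mathcal M_{13}^2}{4\lambda_uu^2}+O(v^4/u^2)=B(k)+O(v^4/u^2).
\end{equation}
If $h_e^2>h_0^2$ we take $k=h_0^2$. Otherwise we let $k$ approach $h_e^2$ from below. In both cases $M_h^2$ comes arbitrarily close to (\ref{bound}).

Next we maximize over $\beta$. For $h_e^2\ge\lambda$ the bound is $\bar M^2$, a quadratic function of $x$. For $h_e^2<\lambda$ we have $h_e^2v^2<M_Z^2$, so the sum of the first two terms of (\ref{B}) is largest at $x=0$. So is the third term, which increases with $h_0^2$. The result is
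\begin{equation}\label{max}
\frac{M_{\max}^2}{v^2}=
\begin{cases}
4\lambda-(\lambda-h_e^2)^2/\lambda_u, & h_e^2\le\lambda,\\[1mm]
4\lambda, & \lambda\le h_e^2\le3\lambda,\\[1mm]
4\lambda+\dfrac{(h_e^2-3\lambda)^2}{h_e^2-3\lambda+s_W^2\lambda}, & h_e^2>3\lambda .
\end{cases}
\end{equation}
For $h_e\to0$, eqs.~(\ref{bound}) and (\ref{max}) reduce to the MSSM values $M_Z^2\cos^22\beta$ and $M_Z^2$.

On the last branch the maximum lies at $x=\frac12(h_e^2-3\lambda)/(h_e^2-3\lambda+s_W^2\lambda)$. There $\mathcal M_{12}=0$, and the choice $k=h_0^2$ also gives $\mathcal M_{13}=0$. Hence $M_h=M_{\max}$ holds \emph{exactly} for all sufficiently large finite $u$, at a global minimum, with the light state aligned with the electroweak vacuum.

The calculation of \cite{DMMR} corresponds to $a\to0$, that is, to $B(h_e^2)$.\footnote{The coupling $\lambda_3$ printed in \cite{DMMR} lacks the direct term $+h_e^2$ of the reduced potential. This does not affect the maximum quoted there, which is at $\cos\beta=0$. For $a\to0$, eq.~(\ref{others}) also requires $h_e^2\le g^2/2$.} Its best point, $h_e^2\simeq0.1$ and $\cos\beta=0$, is the end $h_e^2=\lambda$ of the plateau in (\ref{max}). The bound starts to rise again at $3\lambda\simeq0.30$, just outside the range considered there.

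The argument for (\ref{window}) does not depend on the charges $X$, and it also improves the result of \cite{DM}. In that model $X=\diag(-1,0,1)$ and $1/g'^2=1/g_1^2+3/g^2$. Eqs.~(\ref{B}) and (\ref{light}) hold with $\lambda_u=g^2/6+g_1^2/2$ and $h_0^2=g^2/6+g_1^2\cos^2\beta$. For $h_e^2>g^2/2$, letting $k\to g^2/2$ gives global minima of the three-triplet potential with
\begin{equation}
M_h^2\to4M_Z^2s_W^2(1+\cos^2\beta)^2+\Big(h_e^2-\frac{g^2}{2}\Big)v^2\sin^22\beta .
\end{equation}
The first term is the bound of \cite{DM}. The sum exceeds its maximum $16M_Z^2s_W^2$, for suitable $\beta$, as soon as $h_e^2>g^2/2+2g'^2$. We do not claim that this value is optimal for that embedding.

We now restore the squarks and the sleptons of the other families, denoted collectively by $z$. Suppose that every additional cubic term of the superpotential $W$ contains at least two of them, as the quark Yukawa terms do. Give them a soft mass term $m_0^2|z|^2$ and take the soft trilinear terms proportional to $W$. Then $V$ has no term linear in $z$, and the masses above are unchanged. Moreover, \emph{a global minimum $\Phi_0$ remains global in the full field space if $m_0$ is large enough}.

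To see this, let $\varphi=(\Phi,z)$ and let $\mathcal U\ge0$ be the sum of all $F$- and $D$-terms. Since $3W=\sum_i\varphi_i\,\partial_iW$, the Cauchy--Schwarz inequality gives
\[
V\ge\tfrac12\,\mathcal U-C|\varphi|^2+m_0^2|z|^2 ,
\]
with $C$ independent of $m_0$. The function $\mathcal U$ is homogeneous of degree four, and it is positive for $z=0$, $\Phi\ne0$. Hence $\mathcal U\ge c|\varphi|^4$ with $c>0$ in some cone $|z|\le\eta|\Phi|$. Outside this cone, $m_0^2|z|^2\ge(C+1)|\varphi|^2$ for large $m_0$. So $V>V_0$ outside a ball whose radius does not depend on $m_0$. Inside the ball, the absence of linear terms gives $V(\Phi,z)\ge V(\Phi,0)+(m_0^2-C')|z|^2$ for some constant $C'$. Taking $m_0^2>C'$ excludes any deeper vacuum, including those that break colour or charge.

For numerical values we take as inputs the rounded SM couplings at $\mu_0=10$ TeV (cf.~\cite{AM}): $g^2=0.394$, $g'^2=0.135$, $g_s^2=0.904$, and a top Yukawa coupling of $0.79$. They give $g_1^2=0.1524$ and $\lambda=0.0995$. To compare with \cite{DMMR,MPR}, we also add to $M_h^2$ the fixed term $\epsilon=(128^2-91.2^2)\ \mathrm{GeV}^2$, which turns the MSSM bound into their reference value of 128 GeV.
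\begin{center}
\begin{tabular}{lcc}
\hline
 & tree level (GeV) & with $\epsilon$ (GeV)\\
\hline
$h_e^2\le0.28$, best $\beta$ & 110 & 142\\
$h_e^2=1/2$, $\tan\beta=2$ & 126 & 155\\
$h_e^2=1/2$, best $\beta$ & 132 & 160\\
$h_e^2=1$, best $\beta$ & 180 & 202\\
\hline
\end{tabular}
\end{center}
The first row recovers the published limits. The second is realized with $u=20$ TeV and $k=h_0^2=0.089$, that is, $A\simeq1.03\,u$. At this point (\ref{window}) holds and the correction in (\ref{light}) is negligible. The choice of $A$ is not delicate: changing it by 10\% lowers the tree-level mass by less than 3 GeV.

It remains to show that this point is perturbative. With three families, the one-loop beta functions of $g$ and $g_s$ vanish, and $1/g_1^2=6.56-12\tau$, where $\tau=\ln(\mu/\mu_0)/(8\pi^2)$. The scale $10^{16}$ GeV corresponds to $\tau=0.35$, where $g_1^2<0.43$. We keep $H=h_e^2$, the top coupling $Y=y_t^2$, and the couplings $S_i=y_{D_i}^2$ of the three exotic quarks, with $S=\sum_iS_i$. The standard one-loop anomalous dimensions \cite{Martin} give
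\begin{align}
d\ln H/d\tau&=6H+3Y+3S-8g^2-\tfrac43g_1^2,\nonumber\\
d\ln Y/d\tau&=2H+7Y+S_3-\tfrac{16}{3}(g_s^2+g^2)-\tfrac{16}{9}g_1^2,\\
d\ln S_i/d\tau&=2H+4S_i+3S+\delta_{i3}Y-\tfrac{16}{3}(g_s^2+g^2)-\tfrac49g_1^2 .\nonumber
\end{align}
The initial values are $H=0.5$, $Y=0.78$ and $S_i=0.01$, the last corresponding to exotic quarks of 2 TeV.

The right-hand sides increase with the Yukawa couplings, and $g_1$ grows with $\tau$. Replacing the three gauge terms by the smaller constants $3.35$, $7.19$ and $6.99$ therefore gives an upper bound on the solution. For this frozen system,
\[
\frac{d}{d\tau}\ln\frac YH\le4(Y-H)-3.84,\qquad
\frac{d}{d\tau}\ln\frac{S_i}{H}\le4(S_i-H)-3.64 .
\]
The second inequality gives $S\le0.06\,He^{-3.64\tau}$. The difference $Y-H$ cannot rise above its initial value $0.28$, because at that value
\[
\frac{d(Y-H)}{d\tau}=Y\frac{d\ln(Y/H)}{d\tau}+0.28\,\frac{d\ln H}{d\tau}\le(-2.72+0.28\times9.18)\,Y<0 .
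\]
It follows that $(Y+S)/H\le1.62\,e^{-2.7\tau}$, and therefore
\[
\frac{d}{d\tau}\frac1H\ \ge\ \frac{3.35}{H}-6-4.86\,e^{-2.7\tau}.
\]
Integrating from $1/H=2$ and rounding downwards, we find
\begin{equation}
\frac1H\ \ge\ 1.79-0.595\,e^{3.35\tau}+0.80\,e^{-2.7\tau}.
\end{equation}
The right-hand side decreases with $\tau$ and is still $0.179$ at $\tau=0.35$. Thus $H<5.6$, $Y<5.9$ and $S<0.34$. Every Yukawa coupling satisfies $y^2/4\pi<1/2$ up to $10^{16}$ GeV. We make no such claim for the last two rows of the table.

\section{Conclusions}

We have obtained the optimal tree-level bound on the lightest CP-even Higgs mass in the model of \cite{DMMR}, eqs.~(\ref{bound}) and (\ref{max}). It is approached at global minima for every $h_e$ and $\tan\beta$, and its maximum is attained exactly when $h_e^2>3\lambda\simeq0.30$. Stability does not restrict $h_e$ once the trilinear soft term is kept. The tree-level mass can rise from 110 to 126 GeV with couplings that are perturbative at one loop up to $10^{16}$ GeV. In the convention of the earlier papers this is 155 GeV, against 140--145 GeV. The criterion (\ref{crit}) behind these results applies to any three-triplet potential, with or without SUSY.

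Our statements about the vacuum and the masses hold at tree level. The term $\epsilon$ serves only for comparison: a pole mass would require threshold corrections and running below $\mu_0$, which depend on the superpartner masses. We have also left the lepton masses aside. Ref.~\cite{Mira} found that a light neutrino in the one-family model calls for $h_e\simeq0$, a difficulty that affects the 140 GeV point as well as ours. The scalar analysis does not require the fermionic partners of $\Phi$ to be the observed leptons.

\end{document}
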